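\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{rems}[prop]{Remarks}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}

\title{On folding maps and the injection dimension of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a complex projective variety of dimension $n$. Its injection dimension is the least $m$ for which there is an injective morphism $X\to\PP^m$. This number is at most $2n+1$, and G\"orlach asked whether it is always at most $2n$. We approach such questions by folding varieties with finite groups and splitting the double points into branches indexed by the group. In this way, we
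\begin{itemize}
\item answer G\"orlach's question in the negative, with smooth varieties, in every dimension $n\ge2$;
\item show that every product of two or more projective spaces has injection dimension exactly $2n-1$;
\item find the least number of polynomials that separate the decomposable tensors of any given format;
\item prove a conjecture of Dufresne and Jeffries for the Segre--Veronese varieties with equal degrees and for all Segre--Veronese surfaces.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the algebraic counterpart of Whitney's theorem that a smooth $n$-manifold embeds in $\mathbb R^{2n}$, and about what folding maps have to say on it.

The \emph{injection dimension} of a complex projective variety $X$ of dimension $n$ is
$$
\gamma(X)=\min\{m\mid \text{there is an injective morphism } X\to\PP^m\}.
$$
We write $\gamma(X,L)$ when only morphisms given by sections of a line bundle $L$ are allowed. A generic projection shows that $\gamma(X)\le 2n+1$. A smooth variety need not embed in $\PP^{2n}$, because the double point formula imposes a numerical condition. That condition disappears for injections, as the double points can be absorbed by points where the morphism is singular. G\"orlach \cite[Question 1.1]{Gorlach} asked whether
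\begin{equation}\label{eq:question}
\gamma(X)\le 2n
\end{equation}
holds for every connected $X$. (A variety with two disjoint $n$-dimensional components violates \eqref{eq:question} by B\'ezout's theorem, so the substance of the question lies with irreducible varieties.)

For curves this is the problem of cuspidal plane models (see \cite{BV,Piene}), which we do not address. In higher dimension, the work of Dufresne and Jeffries \cite{DJ} and of G\"orlach \cite{Gorlach} is centred on toric varieties, and especially on the products $X=\PP^{n_1}\times\dots\times\PP^{n_r}$, with $n=\sum n_i$. For these, the best general bounds were
$$
2n-\min\{n_1,\dots,n_r\}\le\gamma(X)\le 2n+1,
$$
the lower one being \cite[Theorem 1.4]{Gorlach}. A conjecture of Dufresne and Jeffries \cite[Conjecture 4.9]{DJ}, in the form recorded in \cite[\S2.1]{Gorlach}, predicts that
\begin{equation}\label{eq:DJ}
\gamma(X,\cO(d_1,\dots,d_r))\le 2n\qquad\text{for all } d_1,\dots,d_r\ge1.
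\end{equation}
The known cases are listed in \cite[Theorem 1.5]{Gorlach}. With three or more factors, the only one is $\PP^1\times\PP^1\times\PP^m$ with $\cO(1,1,1)$.

Our starting point is an idea that Pe\~nafort Sanchis and Tari \cite{PT} use for a different purpose (see also \cite{PS}). They compose a surface with the quotient map of a cyclic group, and observe that the double points of the resulting map fall into simple branches, one for each non-trivial element of the group. We use this in two opposite directions. To build injections, we fold a variety and then add functions that leave no double point on any branch. To obstruct injections, we fold a subvariety of an abelian variety by $\pm1$. The double point class of an injection of the quotient then splits along two branches, and this gives an identity of zero-cycles that holomorphic forms show to be false.

Notation and folding maps are introduced in \S\ref{sec:prelim}. In \S\ref{sec:obstructions} we derive two obstructions to injectivity, one in the Chow group and one topological. Products of projective spaces are the subject of \S\ref{sec:products}, where we prove the next two results.

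\begin{theo}\label{theo:Segre}
Let $X=\PP^{n_1}\times\dots\times\PP^{n_r}$, with $r\ge2$, $n_i\ge1$ and $n=\sum n_i$. Then
$$
\gamma(X)=\gamma(X,\cO(1,\dots,1))=2n-1.
$$
Moreover, the least number of polynomials, of arbitrary degrees, that separate the decomposable tensors in $\C^{n_1+1}\otimes\dots\otimes\C^{n_r+1}$ is $2n$.
\end{theo}

\begin{theo}\label{theo:SV}
Let $X$ be as in {\rm Theorem \ref{theo:Segre}}.
\begin{itemize}
\item[{\rm(1)}] For every $k\ge2$, we have $\gamma(X,\cO(k,\dots,k))=2n$.
\item[{\rm(2)}] For all $a,b\ge1$, we have $\gamma(\PP^1\times\PP^1,\cO(a,b))\le4$.
\end{itemize}
\end{theo}

In \S\ref{sec:maximal} we return to the general question \eqref{eq:question} and settle it in all dimensions $n\ge2$.

\begin{theo}\label{theo:main}
For every $n\ge2$, there is a smooth connected complex projective variety $X$ of dimension $n$ that admits no injective morphism to $\PP^{2n}$. Thus $\gamma(X)=2n+1$. When $n\ge3$, one can take $X$ to be a projective bundle over a quartic surface.
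\end{theo}

The bound obtained by generic projection is therefore the best possible in each of these dimensions. We do not settle \eqref{eq:DJ} for unequal degrees when $n\ge3$.

\section{Preliminaries}\label{sec:prelim}

All varieties are defined over $\C$. Cohomology groups and Chow groups have rational coefficients, and we follow \cite{Fulton} for intersection theory. A \emph{very general} point is one outside a countable union of proper closed subvarieties.

\subsection{Injections and affine cones}

Let $X$ be a smooth connected projective variety of dimension $n$ and $L$ an ample line bundle on it. The affine cone
$$
\widehat X=\operatorname{Spec}\bigoplus_{j\ge0}H^0(X,L^{j})
$$
is a contractible variety of dimension $n+1$. The complement $\widehat X^*$ of its vertex $o$ is the total space of $L^{-1}$ with the zero section removed.

\begin{defn}
The \emph{separating number} $s(X,L)$ is the least $s$ for which there is an injective morphism $\widehat X\to\C^s$.
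\end{defn}

When $X$ is a product of projective spaces and $L=\cO(1,\dots,1)$, the cone $\widehat X$ is the variety of decomposable tensors $v_1\otimes\dots\otimes v_r$. In that case $s(X,L)$ is the number in the last sentence of Theorem \ref{theo:Segre}.

\begin{lem}\label{lem:cone}
If $\phi\colon X\to\PP^m$ is an injective morphism, then $L=\phi^*\cO(1)$ is ample and $s(X,L)\le m+1$.
\end{lem}

\begin{proof}
The morphism $\phi$ is finite, so $L$ is ample. The $m+1$ sections defining $\phi$ give a map $\widehat X\to\C^{m+1}$ that is homogeneous of degree one and vanishes only at $o$. It sends the line over $x\in X$ bijectively onto the line $\phi(x)$, so it is injective.
\end{proof}

\subsection{Folding maps}\label{subs:folding}

\begin{defn}
Let $G$ be a finite group acting on a quasi-projective variety $Z$, with quotient map $\omega\colon Z\to Z/G$. A \emph{folding map} is a map of the form $(\omega,f)$, where $f$ is a morphism defined on $Z$. Its \emph{double point branches} are the sets
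$$
\cD_\tau=\{z\in Z\mid f(\tau z)=f(z)\},\qquad \tau\in G\setminus\{1\}.
$$
\end{defn}

The $k$-folding maps $(x,y^k,f(x,y))$ of \cite{PT} correspond to a cyclic group, and the case of reflection groups is developed in \cite{PS}. What makes these maps tractable is the decomposition
\begin{equation}\label{eq:graphs}
(\omega\times\omega)^{-1}(\text{diagonal})=\bigcup_{\tau\in G}\{(z,\tau z)\mid z\in Z\}.
\end{equation}
It shows that $(\omega,f)$ is injective if, and only if, each $\cD_\tau$ consists of fixed points of $\tau$. When $G$ acts freely, $\omega$ is \'etale and \eqref{eq:graphs} is a disjoint union of schemes.

\section{Obstructions to injectivity}\label{sec:obstructions}

Throughout this section, $X$ is a smooth connected projective variety of dimension $n$ and $\Delta\colon X\to X\times X$ is the diagonal map.

\subsection{The double point class}

The degree of the double point class does not obstruct injections in $\PP^{2n}$. Its rational equivalence class does, through the following identity.

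\begin{prop}\label{prop:class}
Let $\phi\colon X\to\PP^{2n}$ be an injective morphism. Put $L=\phi^*\cO(1)$ and $e=c_1(L)^n\in\CH_0(X)$. Then
\begin{equation}\label{eq:class}
e\times e=(\deg e)\,\Delta_*e\qquad\text{in }\CH_0(X\times X).
\end{equation}
\end{prop}

\begin{proof}
The diagonal of $\PP^{2n}\times\PP^{2n}$ has class $\sum_{i=0}^{2n}H^i\times H^{2n-i}$, with $H$ the hyperplane class. As $c_1(L)^i=0$ for $i>n$, its pull-back by $\phi\times\phi$ is $e\times e$.

Since $\phi$ is injective, $\phi\times\phi$ maps the open set $X\times X\setminus\Delta(X)$ to the complement of the diagonal. Hence $e\times e$ restricts to zero on that open set. By the localisation sequence, $e\times e=\Delta_*\xi$ for some $\xi\in\CH_0(X)$. Pushing forward by the first projection gives $\xi=(\deg e)\,e$.
\end{proof}

\begin{rem}
The proof is the first step of the classical double point formula \cite[\S9.3]{Fulton}, and it allows $\phi$ to be arbitrarily singular. When $X$ is a curve and $e$ is its canonical class, the difference of the two sides of \eqref{eq:class} is the Faber--Pandharipande cycle studied by Green and Griffiths \cite{GG}.
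\end{rem}

\subsection{A topological bound}

The second obstruction is a result of Barth type (compare \cite{Hartshorne}). As in \cite{DJ}, we bound the number of equations needed to cut out the diagonal of the cone. We do so with singular cohomology, in the manner of Bruns and Schw\"anzl \cite{BS}. We use the fact that an affine variety of dimension $N$, possibly singular, has no cohomology in degrees above $N$ \cite{Hamm}.

\begin{prop}\label{prop:lower}
Suppose that $b_2(X)\ge2$. Then $s(X,L)\ge2n$ for every ample line bundle $L$. Consequently, $\gamma(X)\ge2n-1$.
\end{prop}

\begin{proof}
The variety $\widehat X^*$ retracts onto a circle bundle $K$ over $X$, which is a closed connected oriented manifold of dimension $2n+1$. By the Gysin sequence, $H^2(K)$ contains $H^2(X)/\Q c_1(L)\ne0$. Poincar\'e duality gives
$$
\beta:=\dim H^{2n-1}(K)>0.
$$

Let $V=\widehat X\times\widehat X\setminus\{(o,o)\}$. It is the union of the open sets $\widehat X^*\times\widehat X$ and $\widehat X\times\widehat X^*$. Each of them is homotopy equivalent to $K$, and their intersection is homotopy equivalent to $K\times K$. As $H^{4n}(K)=0$, the Mayer--Vietoris sequence gives an injection $H^{4n}(K\times K)\to H^{4n+1}(V)$. The source contains the two K\"unneth summands $H^{2n-1}(K)\otimes H^{2n+1}(K)$ and $H^{2n+1}(K)\otimes H^{2n-1}(K)$, so
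$$
\dim H^{4n+1}(V)\ge2\beta.
$$

Let $U\subset V$ be the set of pairs of distinct points of $\widehat X$. Then $V\setminus U\cong\widehat X^*$ is closed in $V$, and is a submanifold of complex codimension $n+1$ of the smooth open set $\widehat X^*\times\widehat X^*$. By excision and the Thom isomorphism, $H^{4n+1}(V,U)\cong H^{2n-1}(K)$, which has dimension $\beta<2\beta$. The exact sequence of the pair $(V,U)$ now shows that
\begin{equation}\label{eq:nonzero}
H^{4n+1}(U)\ne0.
\end{equation}

Suppose that $(f_1,\dots,f_s)\colon\widehat X\to\C^s$ is an injective morphism. Then $U$ is the union of the $s$ open sets $\{(u,v)\mid f_i(u)\ne f_i(v)\}$. These sets and their intersections are affine of dimension at most $2n+2$. By Mayer--Vietoris, $H^i(U)=0$ for $i>(2n+2)+(s-1)$. Comparing with \eqref{eq:nonzero} gives $s\ge2n$. The statement about $\gamma(X)$ follows from Lemma \ref{lem:cone}.
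\end{proof}

\section{Products of projective spaces}\label{sec:products}

Let $X=\PP^{n_1}\times\dots\times\PP^{n_r}$ and $n=\sum n_i$. We represent a point of $X$ by non-zero polynomials
$$
f_i(t)=\sum_{j=0}^{n_i}x_{ij}t^j,\qquad i=1,\dots,r,
$$
each defined up to a scalar. Multiplication of polynomials gives a finite morphism $X\to\PP^n$. When all the $n_i$ are $1$, this is the fold of $(\PP^1)^n$ by the symmetric group $S_n$. In general, it is the map induced by that fold on $X=(\PP^1)^n/(S_{n_1}\times\dots\times S_{n_r})$. Its double point branches correspond to the ways of redistributing the roots among the factors. We remove all of them at once with a weighted logarithmic derivative.

Put $c_i=\prod_{l<i}(n_l+1)$, so that the map
\begin{equation}\label{eq:digits}
(j_1,\dots,j_r)\mapsto c_1j_1+\dots+c_rj_r,\qquad 0\le j_i\le n_i,
\end{equation}
is injective. Define
$$
P(t)=\prod_{i=1}^r f_i(t)=\sum_{j=0}^nP_jt^j,\qquad
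Q(t)=\sum_{i=1}^r c_i\,t f_i'(t)\prod_{l\ne i}f_l(t)=\sum_{j=0}^nQ_jt^j.
$$
The coefficients are the multilinear forms
$$
P_j=\sum_{j_1+\dots+j_r=j}x_{1j_1}\cdots x_{rj_r},\qquad
Q_j=\sum_{j_1+\dots+j_r=j}\Big(\sum_i c_ij_i\Big)x_{1j_1}\cdots x_{rj_r}.
$$
Two of them carry no new information, since
\begin{equation}\label{eq:ends}
Q_0=0\qquad\text{and}\qquad Q_n=\Big(\sum_i c_in_i\Big)P_n.
\end{equation}

\subsection{The case of multilinear forms}

\begin{prop}\label{prop:Segre}
The $2n$ forms $P_0,\dots,P_n,Q_1,\dots,Q_{n-1}$ define an injective morphism $X\to\PP^{2n-1}$.
\end{prop}

\begin{proof}
The polynomial $P$ is never zero, so the forms have no common zero on $X$. By \eqref{eq:ends}, the image of a point determines the pair $(P,Q)$ up to a common scalar. It therefore determines the rational function
$$
\frac{Q(t)}{tP(t)}=\sum_{i=1}^r c_i\frac{f_i'(t)}{f_i(t)}.
$$
The residue of this function at $a\in\C$ is $\sum_ic_i\ord_a(f_i)$. As $0\le\ord_a(f_i)\le n_i$ and \eqref{eq:digits} is injective, the residue determines each $\ord_a(f_i)$. This holds for every $a\in\C$, so each $f_i$ is determined up to a scalar.
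\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:Segre}]
Let $L=\cO(1,\dots,1)$. Proposition \ref{prop:Segre} and Lemma \ref{lem:cone} give $\gamma(X)\le\gamma(X,L)\le2n-1$ and $s(X,L)\le2n$. Since $b_2(X)=r\ge2$, Proposition \ref{prop:lower} gives the opposite inequalities.
\end{proof}

A linear map is injective on decomposable tensors if, and only if, its kernel contains no tensor of rank one or two. This gives the following restatement for linear maps.

\begin{cor}
Let $r\ge2$. The least codimension of a linear subspace of $\C^{n_1+1}\otimes\dots\otimes\C^{n_r+1}$ whose non-zero elements all have rank at least three is $2(n_1+\dots+n_r)$.
\end{cor}

\begin{rems}
1. For $r=2$, the value of $\gamma(X,\cO(1,1))$ is well known, and comes from projecting away from the matrices of rank two (see \cite[Theorem 1.5]{Gorlach}). For $r\ge3$, the secant variety of the Segre variety has dimension $2n+1$, so the centre of our projection meets it. It does so only at tensors of rank at least three.

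2. For $X=(\PP^1)^3$, with $f_1=1+xt$, $f_2=1+yt$ and $f_3=1+zt$, the morphism is
$$
[\,1:x+y+z:xy+xz+yz:xyz:x+2y+4z:3xy+5xz+6yz\,].
$$
In the standard basis of $(\C^2)^{\otimes3}$, its centre is the line spanned by $2e_{100}-3e_{010}+e_{001}$ and $e_{110}-3e_{101}+2e_{011}$. This corrects an example in \S2.1 of the arXiv version of \cite{Gorlach}, where it is asserted without details that no line avoids the tensors of rank at most two, and hence that $\gamma(X,\cO(1,1,1))=6$.
\end{rems}

\subsection{The case of equal degrees}

We now pass from $\cO(1,\dots,1)$ to its powers, at the cost of one extra form. The first sum below is modelled on Dufresne's triangular system for Veronese varieties \cite[Proposition 5.2.2]{Dufresne}. The second sum inserts the $Q_i$, in reverse order, in positions where they cannot interfere with the recovery of the $P_i$.

\begin{prop}\label{prop:equal}
Let $k\ge2$. For $0\le m\le2n$, put
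$$
F_m=\sum_{\substack{0\le l\le i\le n\\ l+i=m}}P_l^{k-1}P_i\;+\sum_{\substack{0\le l\le i\le n-1\\ 2n+l-i=m}}P_l^{k-1}Q_i .
$$
The sections $F_0,\dots,F_{2n}$ of $\cO(k,\dots,k)$ define an injective morphism $X\to\PP^{2n}$.
\end{prop}

\begin{proof}
Take a point of $X$ and let $\nu$ be the least index with $P_\nu\ne0$. As $k\ge2$, only the terms with $l\ge\nu$ contribute to the $F_m$. Such terms occur in the first sum only for $m\ge2\nu$, and in the second only for $m\ge n+\nu+1>2\nu$. Thus
$$
F_m=0\ \text{ for } m<2\nu,\qquad F_{2\nu}=P_\nu^k\ne0.
$$
It follows that the $F_m$ define a morphism, and that the image of the point determines $\nu$. Rescale $f_1$ so that $P_\nu=1$. Then $F_{2\nu}=1$, and the image determines the values of all the $F_m$.

For $\nu<i\le n$, the second sum does not contribute to $F_{\nu+i}$, and
$$
F_{\nu+i}=P_i+\sum_{\substack{\nu<l\le j\\ l+j=\nu+i}}P_l^{k-1}P_j.
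$$
All the indices in the last sum are smaller than $i$. By increasing induction on $i$, the polynomial $P$ is determined.

For $\nu\le i\le n-1$, we have
$$
F_{2n+\nu-i}=Q_i+\sum_{j=i+1}^{n-1}P_{\nu+j-i}^{k-1}\,Q_j+(\text{a polynomial in }P_0,\dots,P_n).
$$
By decreasing induction on $i$, these $Q_i$ are determined. Finally, $Q_i=0$ for $i<\nu$, because $Q/P=\sum c_l\,tf_l'/f_l$ is regular at $t=0$, and $Q_n$ is given by \eqref{eq:ends}. Hence $Q$ is determined as well, and Proposition \ref{prop:Segre} applies.
\end{proof}

\subsection{The case of surfaces}

For unequal degrees on $\PP^1\times\PP^1$, we fold by the product $\mu_a\times\mu_b$ of two groups of roots of unity.

\begin{prop}\label{prop:surface}
Let $a,b\ge2$. The sections of $\cO(a,b)$ given in affine coordinates by
$$
1,\quad x^a,\quad y^b,\quad x^{a-1}y^b-x^ay^{b-1},\quad x^ay^b+x+y
$$
define an injective morphism $\PP^1\times\PP^1\to\PP^4$.
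\end{prop}

\begin{proof}
For $x,y\in\C$, the points $(\infty,y)$, $(x,\infty)$ and $(\infty,\infty)$ are sent to
$$
[0:1:0:-y^{b-1}:y^b],\qquad[0:0:1:x^{a-1}:x^a],\qquad[0:0:0:0:1].
$$
So the map is a morphism, it is injective on the complement of $\C^2$, and the image of that complement is disjoint from the image of $\C^2$.

On $\C^2$, subtracting the product of the first two affine coordinates from the last one turns the map into the folding map
$$
(x^a,\ y^b,\ x^{a-1}y^b-x^ay^{b-1},\ x+y).
$$
Let $\tau=(\zeta,\eta)\in\mu_a\times\mu_b$, and suppose that $(x,y)\in\cD_\tau$ is not fixed by $\tau$. The last coordinate gives
\begin{equation}\label{eq:first}
(\zeta-1)x=-(\eta-1)y.
\end{equation}
Both sides are non-zero, since otherwise $\tau$ would fix $(x,y)$. In particular $xy\ne0$. Writing the third coordinate as $x^ay^b(1/x-1/y)$, we get
\begin{equation}\label{eq:second}
(\zeta^{-1}-1)/x=(\eta^{-1}-1)/y.
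\end{equation}
The product of \eqref{eq:first} and \eqref{eq:second} is $|\zeta-1|^2=-|\eta-1|^2$. This forces $\zeta=\eta=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:SV}]
The upper bound in (1) is Proposition \ref{prop:equal}. The lower bound is \cite[Theorem 1.2]{Gorlach}, which states that $\gamma(X,L^k)\ge2\dim X$ for every projective variety $X$, line bundle $L$ and $k\ge2$. Statement (2) is Proposition \ref{prop:surface} when $a,b\ge2$, and is among the cases of \cite[Theorem 1.5]{Gorlach} when $a=1$ or $b=1$.
\end{proof}

\section{Varieties of injection dimension $2n+1$}\label{sec:maximal}

To prove Theorem \ref{theo:main}, we need varieties on which \eqref{eq:class} fails for every ample line bundle. We detect the failure by Mumford's method, which we recall first.

\subsection{Zero-cycles and holomorphic forms}

Let $B$ and $W$ be smooth connected projective varieties, and let $\Gamma$ be a cycle of codimension $\dim W$ on $B\times W$. It defines classes $\Gamma_b\in\CH_0(W)$, for $b\in B$. It also sends a holomorphic $p$-form $\alpha$ on $W$ to the holomorphic $p$-form $\Gamma^*\alpha$ on $B$ whose cohomology class is $\pr_{1*}([\Gamma]\cup\pr_2^*[\alpha])$. Over a small analytic neighbourhood of a general point of $B$, the cycle $\Gamma$ is a combination $\sum m_i\,\mathrm{graph}(u_i)$ of graphs of holomorphic maps $u_i$ to $W$. There we have
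\begin{equation}\label{eq:trace}
\Gamma^*\alpha=\sum_im_i\,u_i^*\alpha.
\end{equation}

\begin{theo}[Mumford \cite{Mumford}, Bloch--Srinivas \cite{BlS}; see {\cite[\S10.2]{Voisin}}]\label{theo:Mumford}
If $\Gamma^*\alpha\ne0$ for some holomorphic form $\alpha$ on $W$, then $\Gamma_b\ne0$ in $\CH_0(W)$ for very general $b\in B$.
\end{theo}

\subsection{Folded subvarieties of abelian varieties}\label{subs:abelian}

Fix $n\ge2$ and put $g=n+3$. Let $A$ be an abelian variety of dimension $g$ and Picard number one, for instance a very general principally polarised one. Write $\iota(z)=-z$, let $\sigma\colon A\times A\to A$ be the addition map and let $[2]$ be multiplication by two. The Pontryagin product of zero-cycles is $\xi*\xi'=\sigma_*(\xi\times\xi')$.

Choose a very ample line bundle $M_0$ on $A$, and put $M=M_0\otimes\iota^*M_0$ and $\theta=c_1(M)$. For $a\in A$, let $M_a$ be the pull-back of $M$ under translation by $a$. We have $\iota^*M_a\cong M_{-a}$. By the theorem of the square,
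$$
c_1(M_{a})=\theta+p_a,\qquad c_1(M_{-a})=\theta-p_a,
$$
where $p_a\in\CH^1(A)$ is algebraically trivial. The zero-cycle that matters to us is
$$
e_a=\theta^{g-2}(\theta+p_a)(\theta-p_a)=\theta^g-\theta^{g-2}p_a^2\in\CH_0(A).
$$
Its degree $\delta=\deg\theta^g>0$ does not depend on $a$. The use of holomorphic forms to show that Pontryagin products are non-zero, as in the next lemma, goes back to Bloch \cite{Bloch}.

\begin{lem}\label{lem:abelian}
For very general $a\in A$, we have
$$
2\,e_a*e_a\ne\delta\,[2]_*e_a+\delta^2[0]\qquad\text{in }\CH_0(A).
$$
\end{lem}

\begin{proof}
Denote the points of $A\times A$ by $(a,z)$. The class $\ell=\sigma^*\theta-\pr_1^*\theta-\pr_2^*\theta$ restricts to $p_a$ on $\{a\}\times A$. So the cycle
$$
\cE=\pr_2^*\theta^g-\pr_2^*\theta^{g-2}\cdot\ell^2
$$
satisfies $\cE_a=e_a$.

Choose linear coordinates $z_1,\dots,z_g$ on the universal cover of $A$ in which $\theta$ is represented by the form $\sqrt{-1}\sum_jdz_j\wedge d\bar z_j$. Denote the same coordinates on the first factor by $a_1,\dots,a_g$. Then $\ell$ is represented by
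$$
\sqrt{-1}\,\sum_{j=1}^g(da_j\wedge d\bar z_j+dz_j\wedge d\bar a_j).
$$
For $J\subset\{1,\dots,g\}$, we compute $\cE^*dz_J$ by integrating over the second factor. The two terms of $\cE$ have degrees $2g$ and $2g-2$ in the $dz_j,d\bar z_j$. Hence
\begin{equation}\label{eq:E0}
\cE^*dz_J=0\qquad\text{unless } |J|=0\text{ or }|J|=2.
\end{equation}
For $J=\{j,l\}$, the only term of $\ell^2$ that contributes is $2\,da_j\wedge da_l\wedge d\bar z_j\wedge d\bar z_l$. This gives
\begin{equation}\label{eq:E2}
\cE^*(dz_j\wedge dz_l)=c\,da_j\wedge da_l,\qquad c=-\frac{2\delta}{g(g-1)}\ne0.
\end{equation}

Let $\cE*\cE$ be the push-forward of $\pr_{12}^*\cE\cdot\pr_{13}^*\cE$ under $(a,z,z')\mapsto(a,z+z')$, and put
$$
\Gamma=2\,\cE*\cE-\delta\,(\mathrm{id}\times[2])_*\cE-\delta^2[A\times\{0\}].
$$
Then $\Gamma_a$ is the difference of the two sides in the statement. We apply $\Gamma$ to $\alpha=dz_1\wedge dz_2\wedge dz_3\wedge dz_4$.

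The last term of $\Gamma$ is a constant family, so it sends $\alpha$ to zero. So does the second, because $[2]^*\alpha=16\alpha$ and $\cE^*\alpha=0$ by \eqref{eq:E0}. For the first, write locally $\cE=\sum m_i\,\mathrm{graph}(u_i)$. By \eqref{eq:trace},
$$
(\cE*\cE)^*\alpha=\sum_{i,i'}m_im_{i'}(u_i+u_{i'})^*\alpha=\sum_{J\subset\{1,2,3,4\}}\varepsilon_J\;\cE^*dz_J\wedge\cE^*dz_{J'},
$$
where $J'$ is the complement of $J$ in $\{1,2,3,4\}$ and the sign is defined by $dz_J\wedge dz_{J'}=\varepsilon_J\alpha$. By \eqref{eq:E0}, only the six subsets with $|J|=2$ contribute. By \eqref{eq:E2}, each of them contributes $c^2\,da_1\wedge\dots\wedge da_4$. Therefore
$$
\Gamma^*\alpha=12c^2\,da_1\wedge da_2\wedge da_3\wedge da_4\ne0,
$$
and Theorem \ref{theo:Mumford} applies.
\end{proof}

Fix a point $a$ as in Lemma \ref{lem:abelian}. Let $D\in|M_a|$ be a general divisor, so that $\iota(D)\in|M_{-a}|$, and put $\widetilde Y=D\cap\iota(D)$. The involution $\iota$ preserves $\widetilde Y$, and we consider the fold
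$$
\omega\colon\widetilde Y\to Y=\widetilde Y/\langle\iota\rangle.
$$
The effect of the fold is to remove the continuous part of the Picard group.

\begin{lem}\label{lem:Y}
The variety $Y$ is smooth, connected and projective, of dimension $n+1$, and $\omega$ is \'etale. We have $H^1(Y)=0$, and $Y$ has Picard number one. There is an ample line bundle $H$ on $Y$ with $\omega^*H\cong M|_{\widetilde Y}$.
\end{lem}

\begin{proof}
As $M_a$ is very ample, the general $D$ is smooth and avoids the finite set $A[2]$ of fixed points of $\iota$. If $s$ is an equation of $D$, then $\widetilde Y$ is the zero scheme of the section $(s,\iota^*s)$ of $M_a\oplus\iota^*M_a$. Sections of $M_a$ separate $z$ from $-z$ when $z\notin A[2]$, so the sections $(s,\iota^*s)$ generate this bundle on $A\setminus A[2]$. By Bertini's theorem, $\widetilde Y$ is smooth of dimension $g-2=n+1$. The involution acts freely on it, so $Y$ is smooth and projective and $\omega$ is \'etale.

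Since $\dim\widetilde Y\ge3$, the Lefschetz hyperplane theorem applied to $\widetilde Y\subset D\subset A$ gives isomorphisms of Hodge structures $H^i(A)\cong H^i(\widetilde Y)$ for $i\le2$. The involution acts on $H^i(A)$ by $(-1)^i$. Taking invariants, we find that $Y$ is connected, $H^1(Y)=0$ and $H^2(Y)\cong H^2(A)$. In particular, $Y$ has Picard number one.

Finally, let $H$ be the norm of $M_0|_{\widetilde Y}$ under $\omega$. Its pull-back is $M|_{\widetilde Y}$, so it is ample.
\end{proof}

We need the Noether--Lefschetz theorem in the following form \cite{Moishezon}. If $Y$ is a smooth projective threefold, $H$ is ample and $N$ is large, then the restriction $\Pic(Y)\to\Pic(X)$ is an isomorphism for very general $X\in|H^N|$.

\begin{prop}\label{prop:abelian}
Let $N$ be large and let $X\subset Y$ be a very general member of $|H^N|$. Then $X$ is a smooth connected projective variety of dimension $n$ with no injective morphism to $\PP^{2n}$.
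\end{prop}

\begin{proof}
By the theorems of Bertini and Lefschetz, $X$ is smooth and connected and $H^1(X)=0$. It has Picard number one, by the Lefschetz theorem when $n\ge3$ and by the Noether--Lefschetz theorem when $n=2$. Hence $\Pic(X)\otimes\Q$ is spanned by $h=c_1(H|_X)$.

Suppose that $\phi\colon X\to\PP^{2n}$ is injective. The class of $\phi^*\cO(1)$ is a positive rational multiple of $h$. Both sides of \eqref{eq:class} are homogeneous of degree two in $e$, so Proposition \ref{prop:class} gives
\begin{equation}\label{eq:onX}
h^n\times h^n=(\deg h^n)\,\Delta_*h^n.
\end{equation}

Let $\widetilde X=\omega^{-1}(X)$ and $\tilde e=\omega^*h^n=\theta^n|_{\widetilde X}$. The class of $\widetilde X$ in $A$ is $N\theta(\theta+p_a)(\theta-p_a)$. As $n+1=g-2$, the push-forward of $\tilde e$ to $A$ is $Ne_a$. In particular, $\deg h^n=N\delta/2$.

We pull \eqref{eq:onX} back by the \'etale map $\omega\times\omega$. By \eqref{eq:graphs}, the preimage of the diagonal is the disjoint union of the graphs of the identity and of $\iota$. Thus
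$$
\tilde e\times\tilde e=\frac{N\delta}{2}\Big((\mathrm{id},\mathrm{id})_*\tilde e+(\mathrm{id},\iota)_*\tilde e\Big)\qquad\text{in }\CH_0(\widetilde X\times\widetilde X).
$$
The addition map is $z\mapsto2z$ on the first graph and is identically zero on the second. Pushing forward to $A$ by addition, we obtain
$$
N^2\,e_a*e_a=\frac{N\delta}{2}\Big(N[2]_*e_a+N\delta[0]\Big).
$$
This contradicts the choice of $a$.
\end{proof}

\subsection{Projective bundles over quartic surfaces}

For $n\ge3$, the same obstruction applies to varieties that are simply connected and uniruled.

Let $S\subset\PP^3$ be a very general quartic surface, so that $\Pic(S)=\Z h$, with $h$ the hyperplane class. Given distinct points $p,q\in S$, Serre's construction \cite[Theorem 5.1.1]{HL} provides a rank two vector bundle $E_{p,q}$ and an exact sequence
$$
0\to\cO_S\to E_{p,q}\to\mathcal I_{\{p,q\}}(-1)\to0.
$$
The Cayley--Bacharach condition that it requires is vacuous here, as $H^0(S,K_S(-1))=0$. In the Chow ring of $S$, we have $c_1(E_{p,q})=-h$ and $c_2(E_{p,q})=[p]+[q]$.

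\begin{prop}\label{prop:K3}
Let $n\ge3$. For very general $(p,q)\in S\times S$, the $n$-dimensional variety $X=\PP(E_{p,q}\oplus\cO_S^{\,n-3})$ has no injective morphism to $\PP^{2n}$.
\end{prop}

\begin{proof}
Let $\pi\colon X\to S$ be the projection and $\zeta=c_1(\cO_X(1))$. The push-forwards of the powers of $\zeta$ are the Segre classes
$$
\pi_*\zeta^{n-2}=1,\qquad\pi_*\zeta^{n-1}=h,\qquad\pi_*\zeta^n=h^2-[p]-[q].
$$
An ample line bundle $L$ on $X$ has class $a\zeta+b\,\pi^*h$, with $a,b\in\Z$ and $a>0$. Therefore $\pi_*c_1(L)^n$ is of the form
$$
e_{p,q}=\lambda h^2-a^n([p]+[q]),\qquad\lambda\in\Z.
$$
If $L$ defines an injection in $\PP^{2n}$, then pushing \eqref{eq:class} forward by $\pi\times\pi$ gives
\begin{equation}\label{eq:onS}
e_{p,q}\times e_{p,q}-(4\lambda-2a^n)\,\Delta_*e_{p,q}=0\qquad\text{in }\CH_0(S\times S).
\end{equation}

Fix integers $\lambda$ and $a>0$. As $(p,q)$ varies in $B=S\times S$, the left side of \eqref{eq:onS} is $\Gamma_{(p,q)}$ for a cycle $\Gamma$ on $B\times(S\times S)$ that is a combination of graphs. Let $\eta\ne0$ be a holomorphic $2$-form on $S$, and let $\eta_1,\eta_2$ be its pull-backs to $S\times S$. The $4$-form $\eta_1\wedge\eta_2$ vanishes on the diagonal, and constant maps pull $\eta$ back to zero. So \eqref{eq:trace} gives
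$$
\Gamma^*(\eta_1\wedge\eta_2)=a^{2n}(\eta_1+\eta_2)\wedge(\eta_1+\eta_2)=2a^{2n}\,\eta_1\wedge\eta_2\ne0.
$$
By Theorem \ref{theo:Mumford}, \eqref{eq:onS} fails for very general $(p,q)$. There are only countably many pairs $(\lambda,a)$, so for very general $(p,q)$ it fails for all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Combine Propositions \ref{prop:abelian} and \ref{prop:K3} with the general bound $\gamma(X)\le2n+1$.
\end{proof}

\begin{rems}
1. The identity \eqref{eq:class} holds whenever $e$ is a multiple of a point. A curve always carries an ample line bundle with this property, which is why the method requires $n\ge2$. For the same reason, Proposition \ref{prop:class} gives no obstruction on rationally connected varieties. We do not know whether all of these satisfy \eqref{eq:question}.

2. Both constructions in this section involve very general choices, so they do not produce examples defined over $\overline{\Q}$. By contrast, the injections of \S\ref{sec:products} are given by forms with integer coefficients.
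\end{rems}

\end{document}
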